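\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\hH}{\widehat{\mathbb H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
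\newcommand{\fp}{\mathfrak p}

\title[A criterion for linear periods]{A criterion for $\mathrm{GL}_p(D)\times\mathrm{GL}_q(D)$-distinguished representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field of characteristic zero. For all $p,q$ and all characters of $\mathrm{GL}_p(D)\times\mathrm{GL}_q(D)$, we give a necessary and sufficient condition for an arbitrary irreducible smooth representation of $\mathrm{GL}_{p+q}(D)$ to be distinguished. The condition is a finite system of linear equations, determined by the multisegment and by one binary invariant of each self-dual cuspidal line. The same equations govern Shalika periods and twisted linear periods. It follows that each of these problems for an inner form is equivalent to one for a split group. The proof realizes linear periods as Shalika periods of induced representations and determines the latter by a rigidity argument for modules over graded Hecke algebras.
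\end{abstract}

\maketitle

\section{Introduction}

A basic problem of relative representation theory is to decide which irreducible representations of a $p$-adic group carry a linear form equivariant under a given symmetric subgroup. For block-diagonal subgroups of general linear groups, the known answers restrict either the representation or the sizes of the blocks. We give a criterion with neither restriction, valid for every inner form.

Let $D$ be a central division algebra of index $d$ over a non-Archimedean local field $F$ of characteristic zero. Write $G_n=\GL_n(D)$ and $H_{p,q}=G_p\times G_q\subseteq G_{p+q}$. Characters of $F^\times$ are viewed as characters of $G_n$ through the reduced norm, and $\nu_D=|\cdot|_F^d$. For characters $\alpha,\beta$ of $F^\times$, the elements of
\[
\Hom_{H_{p,q}}(\pi,\alpha\boxtimes\beta)
\]
are the \emph{linear periods} of $\pi$.

For $D=F$, uniqueness of untwisted linear periods is due to Jacquet and Rallis \cite{JR96}. When $p=q$, the generic distinguished representations were classified by Matringe \cite{Ma15} and the unitary ones by Yang \cite{Ya22}. For general $D$, Anandavardhanan, Lu, Matringe, S\'echerre and Yang \cite{ALMSY} treated generic representations and standard modules. Their results do not say when a period descends from a standard module to its Langlands quotient.

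The whole irreducible dual has been treated for $p=1$. The split case goes back to Prasad \cite{Pr93} and Venketasubramanian \cite{Ve13}. For quaternionic $D$, Dagar, Sharma and Verma \cite{DSV} conjectured the answer, and Chen and Huang \cite{CH26} proved it. Sharma \cite{Sh26} has since handled every $D$ and all real unramified twists. These papers motivate the present one.

Our criterion passes through two companion problems. Fix $\kappa\in F$, either zero or a nonsquare. Let $\theta\in M_n(D)$ satisfy $\theta^2=\kappa$, with $\ker\theta=\im\theta$ if $\kappa=0$. Such a $\theta$ is unique up to conjugacy. Its centralizer $S_n\subseteq G_n$ carries the following character $\xi$.
\begin{itemize}
\item \emph{Shalika periods} ($\kappa=0$). Fix a character $\eta$ of $F^\times$ and a nontrivial character $\psi$ of $F$, and put $\xi\left(\begin{smallmatrix}g&gx\\0&g\end{smallmatrix}\right)=\eta(g)\psi(\Trd x)$.
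\item \emph{Twisted linear periods} ($\kappa\ne0$). Fix a character $\mu$ of $F(\sqrt\kappa)^\times$, let $\xi$ be its composite with the reduced norm of $S_n$, and put $\eta=\mu|_{F^\times}$.
\end{itemize}
Set $\cP(\pi)=\Hom_{S_n}(\pi,\xi)$, with $\cP(\pi)=0$ if no $\theta$ exists. Set also $\pi^*=\pi^\vee\otimes\eta$.

For $\rho$ cuspidal, let $\nu_\rho$ be its reducibility character and $\rho_a=\nu_\rho^a\rho$. A cuspidal line $\cL$ is \emph{self-dual} if $\cL^*=\cL$. It then consists of the $\rho_a$ for a unique $\rho\simeq\rho^*$, where $a$ runs over $\Z$ (an \emph{integral} line) or over $\frac12+\Z$ (a \emph{half-integral} line). Its \emph{type} is
\[
t(\cL)=\begin{cases}
\circ&\text{if $\cL$ is integral and $\cP(\rho)\ne0$},\\
+&\text{if $\cL$ is half-integral and $\cP(Z([-\frac12,\frac12]_{(\rho)}))\ne0$},\\
-&\text{otherwise}.
\end{cases}
\]

Let $\bH_m$ be the graded Hecke algebra. It is generated by $\C[x_1,\dots,x_m]$ and the symmetric group $\fS_m=\langle s_1,\dots,s_{m-1}\rangle$, with $x_ks_k-s_kx_{k+1}=1$ and $x_js_k=s_kx_j$ for $j\ne k,k+1$. A finite-length representation $\pi$ supported on one line gives a finite-dimensional $\bH_m$-module $M(\pi)$. For irreducible $\pi$ this module is constructed from the multisegment alone (see \S\ref{ss:hecke}). Let $U^\pm_{2l}$ be the $\bH_{2l}$-module with one generator $u$ and the relations
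\begin{equation}\label{eq:U}
(x_k+x_{2l+1-k})u=0,\qquad s_ku=s_{2l-k}u,\qquad s_lu=\pm u,
\end{equation}
and put $U^\pm_{2l-1}=0$. With $u^\circ=x_1\cdots x_lu\in U^-_{2l}$, put
\begin{equation}\label{eq:Ucirc}
U^\circ_{2l}=\bH_{2l}u^\circ,\qquad
U^\circ_{2l-1}=U^\circ_{2l}/(x_1U^\circ_{2l}+\bH_{2l-1}u^\circ),
\end{equation}
where $\bH_{2l-1}$ acts in the positions $2,\dots,2l$.

\begin{thrm}\label{thm:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\pi$ be a smooth representation of $G_{p+q}$. Choose $N\ge p+q$ and put $N'=N+p-q$. Then, for Shalika periods with $\eta=\alpha\beta$,
\[
\Hom_{H_{p,q}}(\pi,\alpha\boxtimes\beta)\simeq
\cP\bigl(\alpha\nu_D^{N'/2}\one_N\times\pi\times\beta\nu_D^{-N/2}\one_{N'}\bigr).
\]
\item Let $\pi$ be a product, over distinct lines $\cL$, of finite-length representations $\pi_\cL$ supported on $\cL$. Then, for Shalika and for twisted linear periods,
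\[
\cP(\pi)\simeq\bigotimes_{\cL=\cL^*}\Hom_{\bH}\bigl(U^{t(\cL)},M(\pi_\cL)\bigr)\ \otimes
\bigotimes_{\{\cL,\cL^*\},\ \cL\ne\cL^*}\Hom\bigl(\pi_\cL,(\pi_{\cL^*})^*\bigr).
\]
\end{enumerate}
\end{thrm}

If $\pi$ is irreducible, both $\pi$ and the induced representation in (i) have the form required in (ii). The theorem therefore decides all three problems for all irreducible representations. On a line of type $\pm$, for instance, the periods are the solutions $u\in M(\pi_\cL)$ of \eqref{eq:U}. Neither $F$ nor $D$ appears in these equations, and this gives a transfer principle.

\begin{thrm}\label{thm:transfer}
Consider two Shalika or twisted linear problems, over $(F,D)$ and $(F',D')$. Let $j$ be a bijection between $*$-stable unions of cuspidal lines for the two problems. Assume that $j$ commutes with $*$ and with $\rho\mapsto\nu_\rho\rho$, and preserves types. Let $\fm$ be a multisegment in the domain of $j$.
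\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dim\cP(Z(\fm))=\dim\cP(Z(j\fm))$.
\item Suppose that both are Shalika problems, with $\eta=\alpha\beta$ and $\eta'=\alpha'\beta'$. Suppose that $Z(\fm)$ and $Z(j\fm)$ have degrees $p+q$ and $p'+q'$, where $q-p=q'-p'=k$, and that $j(\alpha\nu_D^{(k-1)/2}\one_1)=\alpha'\nu_{D'}^{(k-1)/2}\one_1$. Then
\[
\dim\Hom_{H_{p,q}}(Z(\fm),\alpha\boxtimes\beta)=\dim\Hom_{H_{p',q'}}(Z(j\fm),\alpha'\boxtimes\beta').
\]
\end{enumerate}
\end{thrm}

One may always take $D'=F'$ (Corollary~\ref{cor:split}). We also find that the Zelevinsky involution preserves distinction on integral lines and exchanges the two types of half-integral lines (Corollary~\ref{cor:dual}).

Theorem~\ref{thm:main} is a finite test for each representation. We do not obtain a closed list of multisegments, as one has for $p=1$. Our last theorem solves the equations in an infinite family, and shows that such a list would have to record the lengths of certain induced representations.

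\begin{thrm}\label{thm:length}
Let $\cL=\{\rho_a\}$ be half-integral of type $-$. Let $\sigma$ be any irreducible representation supported on $\{\rho_a\in\cL:a>0\}$ whose cuspidal support contains $\rho_{1/2}$ exactly twice. Then $\sigma\times\sigma^*$ has a unique irreducible quotient $\pi$, and
\[
\cP(\pi)\ne0\quad\Longleftrightarrow\quad\sigma\times\rho_{-1/2}\text{ has length two}.
\]
\end{thrm}

\subsection*{Outline of the proof}

We begin with the orbits of $S_n$ on a Grassmannian; compare \cite{Ma17,BM21}. For the representation in Theorem~\ref{thm:main}(i) only one orbit contributes, and its contribution is a space of coinvariants of the Weil representation of $G_{p+q}\times G_{2p}$. A partial Fourier transform converts this into the linear period. That last step is the computation by which Gan \cite{Gan19} relates the two periods under the theta correspondence.

For part (ii), we take the $(S_n,\xi)$-coinvariants of Bernstein's projective generators. These are modules over Hecke algebras. The idea of studying a model through such a module is used at Iwahori level by Chan and Savin \cite{CS18} and by Shtotland \cite{Sht24,Sht26}. Here the orbits give two exact sequences relating consecutive ranks, and the main point is that these sequences determine the modules once the type is known. We show that in even rank the module is cyclic and torsion-free. It is then described by a cocycle of the hyperoctahedral group, analogous to the scattering operators of \cite{SV17}. We find the divisor of this cocycle without computing any local factor, and remove the remaining unit by averaging.

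\subsection*{Organization of the paper}

Section~2 collects background on Hecke algebras and homology. Section~3 treats induced representations and proves Theorem~\ref{thm:main}(i). Section~4 contains the rigidity argument. Section~5 completes the proofs of the three theorems.

\section{Conventions and preliminaries}

Representations are smooth and complex. Parabolic induction $\times$ and the Jacquet functors $r_{a,b}$ are normalized. We write $V'$ for the linear dual of $V$.

\subsection{Segments and multisegments}

We use the classifications of \cite{Ta90,MS13}. A cuspidal line is a set $\{\rho_a:a\in a_0+\Z\}$. If $\rho$ is a character of $G_1$, then $\nu_\rho=\nu_D$. For $\Delta=[a,b]_{(\rho)}$, the unique irreducible quotients of $\rho_b\times\dots\times\rho_a$ and $\rho_a\times\dots\times\rho_b$ are $Z(\Delta)$ and $L(\Delta)$. For a multisegment $\fm$, the product of the $Z(\Delta)$ in increasing order has a unique irreducible quotient $Z(\fm)$. The product of the $L(\Delta)$ in decreasing order has a unique irreducible quotient $L(\fm)$. We have $Z(\fm)^*=Z(\fm^*)$. Representations supported on different lines commute under $\times$, and an irreducible representation is the product of its parts on the various lines.

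\subsection{Hecke algebras}\label{ss:hecke}

Let $\rho$ be a cuspidal representation of $G_r$. Let $\Pi$ be compactly induced from an irreducible summand of the restriction of $\rho$ to $\ker\nu_D$. By Bernstein's theory \cite{Re10}, the $m$-fold product $\Pi_m=\Pi\times\dots\times\Pi$ is a finitely generated projective generator of its block. By \cite{He11}, $\cH_m=\End(\Pi_m)$ is the affine Hecke algebra of $\GL_m$ with a parameter $\mathbf q>1$, and induction gives the standard inclusions $\cH_{a,b}=\cH_a\otimes\cH_b\subseteq\cH_{a+b}$. We normalize $\cH_1=\C[X^{\pm1}]$ so that $\Pi/(X-\mathbf q^a)\Pi\simeq\rho_a$.

Let $\Gamma\subset\mathbb R$ be a finite subset of a coset of $\Z$. Put
\[
A_m=\prod_{\mathbf a\in\Gamma^m}\C[[x_1-a_1,\dots,x_m-a_m]],\qquad X_i=\mathbf q^{x_i}\in A_m.
\]
By \emph{completion} we mean tensoring with $A_m$ over the polynomials in the $x_i$, or over the Laurent polynomials in the $X_i$. Completion is exact and commutes with induction from parabolic subalgebras. Lusztig's isomorphism \cite[\S9]{Lu89} identifies the completions of $\cH_m$ and $\bH_m$, compatibly with $A_m$ and with parabolic subalgebras. We denote this algebra by $\hH_m$.

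Put $h_k=x_k-x_{k+1}$ and $\phi_k=h_ks_k-1=1-s_kh_k$. For $f\in A_m$,
\begin{equation}\label{eq:phi}
fs_k-s_k\,{}^{s_k}\!f=(f-{}^{s_k}\!f)/h_k,\qquad \phi_kf={}^{s_k}\!f\,\phi_k,\qquad\phi_k^2=1-h_k^2.
\end{equation}
The element $\Omega=\prod_{i\ne j}(x_i-x_j)(x_i-x_j-1)$ is central. In $\hH_m[\Omega^{-1}]$, the elements $\iota_k=(h_k-1)^{-1}\phi_k$ satisfy the Coxeter relations, and so define $\iota_w$ for $w\in\fS_m$.

For $\pi$ of finite length supported on a line $\{\rho_a:a\in a_0+\Z\}$, set $M(\pi)=\Hom(\Pi_m,\pi)'$. Taking $\Gamma$ large, we regard it as an $\bH_m$-module. Then $M$ is an exact anti-equivalence onto the finite-dimensional modules on which the $x_i$ have eigenvalues in $a_0+\Z$, and
\[
M(\sigma\times\tau)=\Hom_{\bH_{a,b}}\bigl(\bH_{a+b},M(\sigma)\otimes M(\tau)\bigr).
\]
In particular $M(Z([a,b]))$ is the character $s_k=1$, $x=(b,\dots,a)$, and $M(L([a,b]))$ is the character $s_k=-1$, $x=(a,\dots,b)$. The modules $M(Z(\fm))$ and $M(L(\fm))$ are the socles of the modules coinduced from these characters. They depend only on the endpoints of the segments.

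\subsection{Homological arguments}

Let $H_i(S,\cdot)$ be the derived functors of $S$-coinvariants. We use the Hochschild--Serre and K\"unneth formulas, exactness of coinvariants under unipotent groups, and the following standard facts; see \cite{Ca81,Pr18}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $T$ is closed in a unimodular group $S$, then $H_i(S,\operatorname{ind}_T^SY)=H_i(T,Y\otimes\delta_T^{-1})$ for unnormalized compact induction.
\item\label{H2} Jacquet functors and restriction to closed subgroups preserve projectives, since they have exact right adjoints.
\item\label{H3} For irreducible $\sigma,\tau$, the space $H_i(G_a,\sigma\otimes\tau)'=\operatorname{Ext}^i(\sigma,\tau^\vee)$ vanishes unless $\sigma$ and $\tau^\vee$ have the same cuspidal support.
\end{enumerate}
We put $J(\pi)=H_0(S_n,\pi\otimes\xi^{-1})$, so that $\cP(\pi)=J(\pi)'$.

\subsection{Results about distinction}

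The following results for $D=F$ are used only in the corollaries and the example of Section~5.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} An irreducible representation with a nonzero $H_{p,q}$-invariant form is isomorphic to its contragredient \cite{JR96}.
\item\label{P2} A square-integrable representation of $G_{2p}$ has a nonzero $H_{p,p}$-invariant form if and only if its Langlands parameter is symplectic; see \cite{Ma14}.
\item\label{P3} For $\delta$ square-integrable on $G_{2p}$, the Speh representation $\mathrm{Sp}(\delta,b)$ has a nonzero $H_{bp,bp}$-invariant form if and only if $\delta$ has a nonzero $H_{p,p}$-invariant form \cite[Theorem 1.1]{Ya22}.
\end{enumerate}

\section{Periods of induced representations}

This section establishes an orbit filtration and applies it twice: to inductions with characters, and to the generators $\Pi_m$.

\subsection{The orbit filtration}

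Let $\sigma,\tau$ be representations of $G_k,G_{k'}$, and suppose that $S_n$ exists for $n=k+k'$. For each $0\le a\le\min(k,k')$ such that $S_{k-a}$ and $S_{k'-a}$ exist, put
\[
R_a=S_{k-a}\times G_a\times S_{k'-a},\qquad
Y_a=r_{k-a,a}(\sigma)\otimes r_{a,k'-a}(\tau)\otimes(\xi\boxtimes\eta\boxtimes\xi)^{-1},
\]
with $G_a$ acting diagonally.

\begin{proposition}\label{prop:orbits}
The $S_n$-module $(\sigma\times\tau)\otimes\xi^{-1}$ has a finite filtration, functorial in $\sigma$ and $\tau$, with the following property. For each $a$ as above, one subquotient has homology $H_*(R_a,Y_a)$, and larger $a$ occur lower in the filtration. All other subquotients have zero homology.
\end{proposition}

\begin{proof}
Realize $\sigma\times\tau$ on the variety of $k$-dimensional subspaces $W$ of $V=D^n$. Filter it by supports, using the upper semicontinuous function $\dim(W\cap\theta W)$ if $\kappa\ne0$, and $\dim(W\cap\ker\theta)$ if $\kappa=0$. Call $W$ \emph{good} if there is a decomposition into three $\theta$-stable summands
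\begin{equation}\label{eq:good}
V=V_1\oplus(C\oplus\theta C)\oplus V_3,\qquad W=V_1\oplus C,\qquad\dim\theta C=\dim C.
\end{equation}
The good subspaces with a given $a=\dim C$ form one orbit.

If $\kappa\ne0$, every $W$ is good. Indeed, take $V_1=W\cap\theta W$ and use the semisimplicity of $D\otimes_FF(\sqrt\kappa)$. If $\kappa=0$, put $W_0=W\cap\ker\theta$. The orbit of $W$ is determined by the dimensions of $W_0$ and $W_0\cap\theta W$. If $W_0\subseteq\theta W$, we obtain \eqref{eq:good} by lifting through $\theta$ a splitting of $W_0\subseteq\theta W\subseteq\ker\theta$. Otherwise $\xi$ is nontrivial on the elements $1+x\theta$ with $x\in\Hom_D(\ker\theta/\theta W,W_0)$. These elements act trivially on $W$ and $V/W$, so the orbit has zero homology by \ref{H1}.

Let $W$ be good, with stabilizer $T\subseteq S_n$. Then $T$ preserves $V_1=W\cap\theta^{-1}W$ and $W+\theta W$. Hence $T=R_a\ltimes T_u$, where $T_u$ consists of the elements of $S_n$ that are block upper unitriangular for \eqref{eq:good}. The character $\xi$ is trivial on $T_u$ and equals $\xi\boxtimes\eta\boxtimes\xi$ on $R_a$. The image of $T_u$ in $\GL(W)\times\GL(V/W)$ is $\Hom_D(C,V_1)\times\Hom_D(V_3,\theta C)$. By \ref{H1}, the orbit therefore has homology
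\[
H_*(R_a,Y_a\otimes\delta_Q^{1/2}\delta_T^{-1}),
\]
where $Q$ is the parabolic subgroup fixing $V_1\subseteq W\subseteq W+\theta W$.

It remains to compare the modulus characters. The block $\Hom_D(\theta C,C)$ contributes trivially to $\delta_Q|_{R_a}$. Between two different summands of \eqref{eq:good}, the map $f\mapsto\theta f-f\theta$ presents the space of all $D$-linear maps as an extension of those anticommuting with $\theta$ by those commuting with $\theta$. These two spaces have equal dimension and give the same modulus character. Thus $\delta_Q=\delta_T^2$ on $R_a$.
\end{proof}

\subsection{Linear periods as Shalika periods}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Put $n=p+q$ and $|g|=\nu_D(g)$. Denote the two characters in the statement by $\chi$ and $\chi'$, and set $\tau=\pi\times\chi'$. Apply Proposition~\ref{prop:orbits} to $\chi\times\tau$. If $a<N$, the unipotent radical of $S_{N-a}$ acts on $Y_a$ by a nontrivial character. So only $a=N$ contributes, and $\cP(\chi\times\tau)$ is the space of forms on $\tau$ that transform under
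\[
R=\left\{\begin{pmatrix}h&*\\0&s\end{pmatrix}:h\in G_N,\ s=\begin{pmatrix}g&gx\\0&g\end{pmatrix}\in S_{2p}\right\}
\]
by $\beta(h)|h|^{p-N'/2}|s|^{-N/2}\xi(s)$.

Let $\mathcal X$ be the set of injective maps $D^n\to D^{N+2p}$. Let $(\gamma,k)\in G_{N+2p}\times G_n$ act on $f\in C_c^\infty(\mathcal X)$ by $f(T)\mapsto f(\gamma^{-1}Tk)$. Integration over $G_n$ gives
\[
\tau\simeq\beta\nu_D^{-(N+n)/2}\otimes\bigl(C_c^\infty(\mathcal X)\otimes\pi\beta^{-1}\nu_D^{N+p}\bigr)_{G_n}.
\]
We thus need the $G_n$-invariant forms on $C_c^\infty(\mathcal X)\otimes\pi\beta^{-1}\nu_D^{N+p}$ that transform under $R$ by
\[
|h|^n|g|^n(\alpha\beta^{-1})(g)\,\psi(\Trd x).
\]

Split $T$ into blocks $T_0,T_1,T_2$ with $N,p,p$ rows. Fix $(T_1,T_2)$. The possible $T_0$ are those injective on $\ker T_1\cap\ker T_2$. They form a nonempty set because $N\ge n$, and the subgroup $R_0=\{s=1\}$ of $R$ is transitive on it. By the localization principle \cite{BZ76}, integration over $T_0$ identifies the $(R_0,|h|^n)$-coinvariants of $C_c^\infty(\mathcal X)$ with $C_c^\infty(M_{2p,n}(D))$. For $C\in M_{n,p}(D)$ put
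\[
\hat f(C,T_2)=\int f(T_0,T_1,T_2)\,\psi(\Trd T_1C)\,dT_0\,dT_1.
\]
The elements $x$, $g$ and $k$ send $\hat f$ respectively to
\[
\psi(\Trd xT_2C)\hat f(C,T_2),\qquad|g|^n\hat f(Cg,g^{-1}T_2),\qquad|k|^{-N-p}\hat f(k^{-1}C,T_2k).
\]
Taking $\psi$-coinvariants in $x$ amounts to restricting $\hat f$ to $\mathcal Y=\{T_2C=1\}$. The absolute values cancel. We are left with the forms on $C_c^\infty(\mathcal Y)\otimes\pi\beta^{-1}$ that transform under $G_n\times G_p$ by $\one\boxtimes\alpha\beta^{-1}$. This group is transitive on $\mathcal Y$, with unimodular stabilizer $\{(\operatorname{diag}(g,g'),g)\}\simeq H_{p,q}$. Frobenius reciprocity gives $\Hom_{H_{p,q}}(\pi,\alpha\boxtimes\beta)$.
\end{proof}

\subsection{Coinvariants of the projective generators}

Fix a line $\cL$, a base point $\rho$, and a set $\Gamma$ with $\rho_a\in\cL$ for $a\in\Gamma$. If $\cL$ is self-dual, we take $\rho\simeq\rho^*$ and $\Gamma=-\Gamma$, with $0\in\Gamma$ or $\frac12\in\Gamma$. Let $\cN_m$ be the completion of the $\cH_m$-module $J(\Pi_m)$. Let $\pi$ have finite length and support in $\{\rho_a:a\in\Gamma\}$. Since $\pi=M(\pi)'\otimes_{\cH_m}\Pi_m$, we have
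\begin{equation}\label{eq:tor}
H_i(S_{mr},\pi\otimes\xi^{-1})=\operatorname{Tor}_i^{\hH_m}(M(\pi)',\cN_m),\qquad\cP(\pi)=\Hom_{\hH_m}(\cN_m,M(\pi)).
\end{equation}
Placing $\cN_{m-2}$ in the positions $2,\dots,m-1$, we define an $\hH_{1,m-2,1}$-module
\[
\cN_{m-2}^\flat=\bigl(A_m/(x_1+x_m)\bigr)\otimes_{A_{m-2}}\cN_{m-2}.
\]

\begin{proposition}\label{prop:sequences}
If $\cL\ne\cL^*$, then $\cN_m=0$ for all $m\ge1$. If $\cL=\cL^*$, then $\cN_0=\C$ and $x_1\cN_1=0$, with $\cN_1=J(\rho)$ when $0\in\Gamma$. In this case there are, for $m\ge2$, exact sequences
\begin{gather}
0\to\hH_{1,m-1}\otimes_{\hH_{1,m-2,1}}\cN^\flat_{m-2}\to\cN_m\to\cN_1\otimes\cN_{m-1}\to0,\label{eq:first}\\
0\to\hH_{m-1,1}\otimes_{\hH_{1,m-2,1}}\cN^\flat_{m-2}\to\cN_m\to\cN_{m-1}\otimes\cN_1\to0\label{eq:last}
\end{gather}
of modules over $\hH_{1,m-1}$ and $\hH_{m-1,1}$ respectively.
\end{proposition}

\begin{proof}
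A uniformizer $\varpi$ of $F$ acts on $\Pi$ by $cX^i$ with $i\ne0$, and on $J(\Pi)$ this operator is the scalar $\xi(\varpi)$. So $X$ is semisimple on $J(\Pi)$, and its eigenvalues have a single absolute value. Hence $\cN_1$ is either zero or equal to $J(\rho_a)$ for one $a\in\Gamma$, with $x_1=a$. If $\rho\simeq\rho^*$, the central character of $\rho$ and $\xi$ have the same square at $\varpi$, which forces $a=0$.

Apply Proposition~\ref{prop:orbits} to $\Pi\times\Pi_{m-1}$. By cuspidality only $a=0$ and $a=r$ contribute. By \ref{H2} there is no higher homology. We get an exact sequence of $\cH_{1,m-1}$-modules
\[
0\to H_0(R_r,Y_r)\to J(\Pi_m)\to J(\Pi)\otimes J(\Pi_{m-1})\to0.
\]
Second adjointness gives
\[
\Hom\bigl(\Pi\boxtimes\Pi_{m-2},r_{r,(m-2)r}(\Pi_{m-1})\bigr)=\Hom(\Pi_{m-2}\times\Pi,\Pi_{m-1})=\cH_{m-1}.
\]
It follows that
\[
H_0(R_r,Y_r)=\cH_{1,m-1}\otimes_{\cH_{1,m-2,1}}\bigl(K\otimes J(\Pi_{m-2})\bigr),\qquad K=(\Pi\otimes\Pi\otimes\eta^{-1})_{G_r},
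\]
where $X_1$ and $X_m$ act on the two factors $\Pi$. The module $K$ is finitely generated over $\C[X_1^{\pm1}]$. Its fibre at an unramified twist $\rho'$ of $\rho$ is dual to $\Hom(\Pi,\rho'^*)$.

Suppose that $\rho\simeq\rho^*$. All these fibres are one-dimensional, so $K$ is free of rank one. Evaluating at the $\rho_a$ shows that $X_1X_m=1$ on $K$. Completion now gives \eqref{eq:first}. The same argument for $\Pi_{m-1}\times\Pi$ gives \eqref{eq:last}.

If $\cL\ne\cL^*$, the completion of $K$ is zero, so $\cN_m=\cN_1\otimes\cN_{m-1}$. On $\cN_2$ the operators $x_1,x_2$ are then the same scalar. The relation $x_1s_1-s_1x_2=1$ forces $\cN_2=0$. Hence $\cN_1=0$, and all $\cN_m$ with $m\ge1$ vanish.
\end{proof}

\section{Rigidity of the period modules}

Throughout this section $\cL$ is self-dual. We determine $\cN_m$ using only the properties listed in Proposition~\ref{prop:sequences}. We write $A=A_m$ when $m$ is clear.

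\subsection{Rank two}

Put $B=A_2/(x_1+x_2)$, and let $y$ be the image of $x_1$ in $B$. For $m=2$, the first term of \eqref{eq:first} is a free module $Bg_2$.

\begin{lemma}\label{lem:two}
We have $e:=\dim\cN_1\le1$, and $\cN_2$ is free over $B$ on $\tilde g=y^{-e}g_2$. There is a sign $\epsilon$ such that
\[
\phi_1\tilde g=c(y)(2\epsilon y-1)\tilde g,\qquad c\in B^\times,
\]
with $c(0)=1$ if $0\in\Gamma$. If $\cL$ is integral, either sign may be used. If $\cL$ is half-integral, then $\epsilon=t(\cL)$.
\end{lemma}

\begin{proof}
We have $x_i\cN_2\subseteq Bg_2$ for $i=1,2$. For $v\in\cN_2$, the element $(x_1+x_2)v$ lies in $Bg_2$ and is killed by $x_1$, so it is zero. Thus $\cN_2$ is a $B$-module. Its $y$-power torsion is stable under $s_1$, because $y^2=-x_1x_2$ acts centrally. This torsion embeds in $\cN_1\otimes\cN_1$, so it is killed by $x_1$ and $x_2$. It vanishes because $x_1s_1-s_1x_2=1$. Hence $Bg_2\subseteq\cN_2\subseteq y^{-1}Bg_2$, and the first assertions follow.

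Write $s_1\tilde g=f\tilde g$. Then $\phi_1\tilde g=\gamma\tilde g$ with $\gamma=2yf-1$, and \eqref{eq:phi} gives $\gamma(y)\gamma(-y)=1-4y^2$. In the integral case, $\gamma$ and $2\epsilon y-1$ are units with value $-1$ at $0$. In the half-integral case, $\gamma$ has exactly one zero $\epsilon/2$ in $\Gamma$, and it is simple. The character $M(Z([-\frac12,\frac12]))$ is a quotient of $\cN_2$ exactly when $(y-\frac12)\cN_2$ is $\phi_1$-stable, that is, when $\gamma(\frac12)=0$. By \eqref{eq:tor}, $\epsilon=t(\cL)$.
\end{proof}

\subsection{Cyclicity and absence of torsion}

Let $g_0=1$, let $g_1$ span $\cN_1$, and let $g_m\in\cN_m$ be the image of $g_{m-2}$ under \eqref{eq:first}. For $w\in\fS_m$ with $w^2=1$, let $I_w\subseteq A$ be the ideal generated by all $x_i+x_{w(i)}$. Let $w_0$ be the longest element of $\fS_m$. Then $I_{w_0}g_m=0$.

\begin{lemma}\label{lem:filt}
The $A$-module $\cN_m$ has a filtration with subquotients $A/I_w$, each occurring once. Here $w$ runs over all elements with $w^2=1$ if $e=1$, and over those without fixed points if $e=0$. For even $m\ge4$, the filtration can be chosen to begin with $Ag_m\subset Ag_m+As_{m-1}g_m$.
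\end{lemma}

\begin{proof}
We use induction on $m$. The first term of \eqref{eq:first} is filtered by the twists of $\cN^\flat_{m-2}$ by $s_js_{j+1}\cdots s_{m-1}$, for $j=m,\dots,2$. The $j$th twist accounts for the $w$ with $w(1)=j$. The last term accounts for those with $w(1)=1$. Finally, $Ag_m\oplus s_{m-1}Ag_m$ is an $A$-submodule made up of the bottom pieces of the first two twists.
\end{proof}

\begin{lemma}\label{lem:cyclic}
We have $\cN_m=\hH_mg_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $m\ge2$. Suppose that $\cN_m/\hH_mg_m$ has a simple quotient $K$. By induction, the first term of \eqref{eq:first} maps to zero in $K$. So $K$ is a quotient of $\cN_1\otimes\cN_{m-1}$, and $x_1K=0$. Consequently $x_k$ acts on $K$ as $-\sum_{i<k}(i\,k)$, and $K$ is the irreducible $\fS_m$-module attached to a partition $\lambda$. The weights $(a_1,\dots,a_m)$ of $K$ are the negatives of the content sequences of the standard tableaux of shape $\lambda$ \cite{OV96}. In particular $a_2=\pm1$, and $-a_m$ is the content of a removable box.

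By induction $g_1\otimes g_{m-1}$ has nonzero image in $K$. This image is killed by $x_2+x_m$, so $\lambda$ has a removable box of content $\pm1$. By \eqref{eq:last}, some nonzero vector of $K$ is killed by $x_1+x_m$ or by $x_m$. So $\lambda$ also has a removable box of content $0$. This is impossible, since the contents of distinct removable boxes differ by at least two.
\end{proof}

\begin{lemma}\label{lem:torsion}
For even $m$, multiplication by $\Omega$ is injective on $\cN_m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filt}, an associated prime $\fp$ of $\cN_m$ is minimal over some $I_w$. If $w$ has no fixed point, then $\Omega\notin\fp$. Suppose that some such $w$ has a fixed point. It then has two fixed points $i<j$. Choose $\fp,w,i,j$ with $j-i$ minimal, and choose $v\in\cN_m$ with annihilator $\fp$.

If $j>i+1$, then $w$ does not fix $i+1$, so $1-h_i^2\notin\fp$. By \eqref{eq:phi}, the annihilator of $\phi_iv$ is ${}^{s_i}\fp$. This prime is minimal over $I_{s_iws_i}$, contrary to the minimality of $j-i$.

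Hence $j=i+1$, the prime $\fp$ contains $x_i$ and $x_{i+1}$, and ${}^{s_i}\fp=\fp$. By \eqref{eq:phi}, $x_is_iv=v$ and $\fp^2s_iv=0$. So the $\fp$-power torsion of $(\cN_m)_\fp$ has length at least two. On the other hand, each $(A/I_{w'})_\fp$ is zero or a domain, and it is a field only for $w'=w$. By Lemma~\ref{lem:filt} this torsion has length at most one, a contradiction.
\end{proof}

\subsection{Identification of the module}

\begin{proposition}\label{prop:rigid}
For every $m$, the module $\cN_m$ is isomorphic to the completion of $U^{t(\cL)}_m$. If $\cL$ is integral, this remains true when $U^-$ is replaced by $U^+$, both here and in \eqref{eq:Ucirc}.
\end{proposition}

\begin{proof}
Let $m=2l$, and write $\cN=\cN_m$ and $g=g_m$. Put $B=A/I_{w_0}$, and let $y_1,\dots,y_l\in B$ be the images of $x_1,\dots,x_l$. The centralizer $\cW$ of $w_0$ acts on the $y_i$ by signed permutations. Its simple reflections are $t_k=s_ks_{m-k}$ for $k<l$, and $t_l=s_l$. Fix $\epsilon$ as in Lemma~\ref{lem:two}.

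\smallskip\noindent\emph{Step 1: an action of $\cW$.}
By Lemma~\ref{lem:torsion}, $\cN\subseteq\cN[\Omega^{-1}]$. Once $\Omega$ is inverted, the pieces in Lemma~\ref{lem:filt} with fixed points vanish, and the remaining ideals $I_w$ become pairwise comaximal. Therefore
\begin{equation}\label{eq:generic}
\cN[\Omega^{-1}]=\bigoplus_{w\in\fS_m/\cW}\iota_w\Lambda,\qquad\Lambda=B[\Omega^{-1}]g.
\end{equation}
Here $\Lambda$ is the submodule killed by $I_{w_0}$, and it is free of rank one. Consider the unit
\[
\Psi=\prod_{i<j}\frac{(y_i-y_j-1)(y_i+y_j-1)}{y_i^2-y_j^2}\ \prod_i(2y_i-1)^{(1-\epsilon)/2}
\]
of $B[\Omega^{-1}]$. The formula $w\star v=\Psi\,\iota_w(\Psi^{-1}v)$ defines a semilinear action of $\cW$ on $\Lambda$. For $k<l$, both $h_k$ and $h_{m-k}$ act on $\Lambda$ as $h=y_k-y_{k+1}$, and
\begin{equation}\label{eq:star}
t_k\star v=\frac{h-1}{h+1}\,\iota_k\iota_{m-k}v=\frac{\phi_k\phi_{m-k}v}{h^2-1},\qquad
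t_l\star v=\frac{\phi_lv}{2\epsilon y_l-1}.
\end{equation}
From $s_k=h_k^{-1}+\iota_k(h_k+1)h_k^{-1}$ we obtain, for $v\in\Lambda$ and $k<l$,
\begin{equation}\label{eq:compare}
s_kv=\frac vh+\iota_{m-k}\Bigl(\frac{h+1}h\,(t_k\star v)\Bigr),\qquad
s_{m-k}v=\frac vh+\iota_{m-k}\Bigl(\frac{h+1}h\,v\Bigr).
\end{equation}
Thus $v\in\Lambda$ satisfies \eqref{eq:U} with sign $\epsilon$ if and only if it is $\star$-invariant.

\smallskip\noindent\emph{Step 2: a stable lattice.}
Put $\tilde g=(y_1\cdots y_l)^{-e}g$, and write $t_k\star\tilde g=c_k\tilde g$. We claim that $c_k\in B^\times$, and that $c_k(\mathbf a)=1$ at every $\mathbf a\in\Gamma^l$ fixed by $t_k$. For $k=l$ this is Lemma~\ref{lem:two}, because $g$ is the image of $g_2$ under a map that is $\hH_2$-linear in the positions $l,l+1$.

Let $k<l$, so that also $t_k\star g=c_kg$. Put $z=(x_1\cdots x_m)^e$. We first show that
\begin{equation}\label{eq:ab}
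s_kg=a\,s_{m-k}g+b\,g\qquad\text{for some }a,b\in A[z^{-1}].
\end{equation}
Since $g$ is the image of $g_{m-2k+2}$, it suffices to treat $k=1$. Put $\mathcal E=Ag+As_{m-1}g$. By \eqref{eq:compare}, $s_1g\in\mathcal E[\Omega^{-1}]$. By Lemma~\ref{lem:filt}, $(\cN/\mathcal E)[z^{-1}]$ is filtered by modules $(A/I_w)[z^{-1}]$ with $w$ fixed-point-free. It therefore has no $\Omega$-torsion, and \eqref{eq:ab} follows.

Now compare the components of \eqref{eq:ab} in $\Lambda$ and in $\iota_{m-k}\Lambda$, using \eqref{eq:compare}. Modulo $I_{w_0}$ we get $a=1-hb$ and $c_k={}^{s_{m-k}}a$. Since ${}^{s_{m-k}}a\equiv a$ modulo $h_{m-k}$, this gives
\begin{equation}\label{eq:ck}
c_k\in1+hB[z^{-1}].
\end{equation}

If $e=1$, we must exclude a pole along a height-one prime $\fp$ of $B$ that contains some $y_i$. Regard $\fp$ as a prime of $A$. Only two pieces in Lemma~\ref{lem:filt} survive localization at $\fp$. They belong to $w_0$ and to $w_0\cdot(i,\,m+1-i)$, and the second has length one. By Lemma~\ref{lem:torsion} it follows that $\cN_\fp=B_\fp\tilde g$. The same holds at $t_k\fp$. The operator $\phi_k\phi_{m-k}$ maps $\cN_{t_k\fp}$ into $\cN_\fp$, and $h^2-1\notin\fp$. So \eqref{eq:star} gives $c_k\in B_\fp$.

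As $B$ is normal, $c_k\in B$ in all cases. It is a unit because $c_k\cdot{}^{t_k}c_k=1$. Since $h$ is coprime to the $y_i$, \eqref{eq:ck} gives $c_k\in1+hB$. This proves the claim.

\smallskip\noindent\emph{Step 3: an invariant generator.}
By Step 2, $\cW$ acts on $B\tilde g$, and each simple reflection acts trivially on the fibres at its fixed points in $\Gamma^l$. By conjugation the same holds for every reflection. The stabilizer of a point of $\Gamma^l$ is generated by reflections, so it acts trivially on the fibre at that point.

Choose one point in each $\cW$-orbit of $\Gamma^l$, and let $\mathbf e\in B$ be the idempotent supported at the chosen points. Then $u'=\sum_{w\in\cW}w\star(\mathbf e\tilde g)$ is invariant. It is nonzero in the fibres at the chosen points, and hence in all fibres. Thus $u'=f\tilde g$ with $f\in B^\times$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\widehat U$ be the completion of $U_m^\epsilon$. By Step 1, $u\mapsto u'$ defines a homomorphism $\widehat U\to\cN[\Omega^{-1}]$. By \eqref{eq:generic} it becomes surjective when $\Omega$ is inverted. We check that it is injective.

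The group $\cW$ acts on $u$ by a character. Induction on the degree of $P$ then shows that $U^\epsilon_m$ is spanned by the elements $wP(x_1,\dots,x_l)u$, with $w$ in a set of representatives for $\fS_m/\cW$. The centre of $\bH_m$ acts through its image $\C[y]^\cW$, over which $\C[y]$ is free of rank $|\cW|$. So $\widehat U$ is generated over $B^\cW$ by $m!$ elements. By \eqref{eq:generic}, $\cN[\Omega^{-1}]$ is free of rank $m!$ over $B^\cW[\Omega^{-1}]$. The images of these generators are therefore linearly independent, which proves injectivity.

The map sends $(x_1\cdots x_l)^eu$ to $fg$. Lemma~\ref{lem:cyclic} now gives the proposition for even $m$. If $e=0$, the modules of odd index vanish by Lemma~\ref{lem:filt}. If $e=1$, the first term of \eqref{eq:first} is $\hH_{1,m-1}g$ by Lemma~\ref{lem:cyclic}. Hence $\cN_{m-1}\simeq\cN/\hH_{1,m-1}g$, and $x_1$ kills this quotient. This is the completion of $U^\circ_{m-1}$.
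\end{proof}

\section{Proofs of the main theorems}

We now pass from one line to several, deduce the transfer principle, and solve \eqref{eq:U} in the family of Theorem~\ref{thm:length}.

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\sigma,\tau$ have finite length, and suppose that $\sigma$ and $\tau^*$ are supported on disjoint sets of lines. By \ref{H3}, $H_*(R_a,Y_a)=0$ for $a>0$. Proposition~\ref{prop:orbits} gives $J(\sigma\times\tau)=J(\sigma)\otimes J(\tau)$. We may therefore assume that $\pi$ is supported on $\cL\cup\cL^*$.

If $\cL=\cL^*$, combine \eqref{eq:tor} with Proposition~\ref{prop:rigid}. Otherwise apply Proposition~\ref{prop:orbits} to $\pi_\cL\times\pi_{\cL^*}$. By \eqref{eq:tor} and Proposition~\ref{prop:sequences}, $H_*(R_a,Y_a)=0$ unless $a=k=k'$. In that case the dual of $H_0(R_a,Y_a)$ is $\Hom(\pi_\cL,(\pi_{\cL^*})^*)$.
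\end{proof}

\subsection{Transfer and duality}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Choose base points on corresponding lines so that $j$ preserves exponents. Let $\pi=Z(\fm_1)\times\dots\times Z(\fm_i)$. By \S\ref{ss:hecke}, the modules $M(\pi_\cL)$ and $M((\pi_{\cL^*})^*)$ are unchanged when $j$ is applied to all the multisegments. By Theorem~\ref{thm:main}(ii), so is $\dim\cP(\pi)$. This proves (i). For (ii), use the same large $N$ on both sides in Theorem~\ref{thm:main}(i). The two characters there are
\[
Z\bigl([\tfrac{1-k}2,\,N-\tfrac{1+k}2]_{(\alpha)}\bigr)\quad\text{and}\quad
Z\bigl([\tfrac{1+k}2-N,\,-\tfrac{1+k}2]_{(\beta)}\bigr),
\]
and $j$ carries these segments to their primed counterparts.
\end{proof}

Call the line of $\alpha\nu_D^{(k-1)/2}\one_1$ and its dual \emph{exceptional}. If self-dual, such a line has type $-$, because a character has no Shalika period. If $p=q$ and an irreducible $\pi$ avoids the exceptional lines, then Theorem~\ref{thm:main}, applied to $\pi$ and to the trivial representation of $G_0$, gives
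\begin{equation}\label{eq:lin-shal}
\Hom_{H_{p,p}}(\pi,\alpha\boxtimes\beta)\simeq\cP(\pi).
\end{equation}

\begin{corollary}\label{cor:split}
For every $\fm$, the second problem in Theorem~\ref{thm:transfer}\textup{(i)} can be taken to be the Shalika problem with $D'=F'=F$ and $\eta'=1$. For linear periods with $k=q-p\ge0$, let $n_0$ be the degree of the exceptional part of $Z(\fm)$. If $n_0\notin k+2\Z_{\ge0}$, there is no nonzero period. Otherwise the hypotheses of Theorem~\ref{thm:transfer}\textup{(ii)} can be met with $D'=F'=F$.
\end{corollary}

\begin{proof}
Let $\rho'$ be a self-dual cuspidal representation of $\GL_2(F)$. By \eqref{eq:lin-shal}, \ref{P2} and \ref{P3}, its integral and half-integral lines have types $\circ$ and $+$ if its central character is trivial. Otherwise both have type $-$. There are infinitely many $\rho'$ of each kind, and infinitely many non-self-dual lines of $\GL_2(F)$. This gives the first assertion.

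For linear periods, let $\pi_0$ be the exceptional part of $Z(\fm)$. A nonzero period requires $\cP(\chi\times\pi_0\times\chi')\ne0$. So $N+n_0+N'$ is even. Moreover $N\le n_0+N'$, since only $a=N$ contributes in Proposition~\ref{prop:orbits}. Hence $n_0\in k+2\Z_{\ge0}$. In that case send the non-exceptional lines to lines of $\GL_2(F)$ as above. Take $\alpha'=\beta'^{-1}=|\cdot|_F^{i/2}$ if $\alpha\beta^{-1}=\nu_D^i$ with $i\in\Z$, and $\alpha'=\beta'^{-1}=|\cdot|_F^{1/3}$ otherwise. The degree of $Z(j\fm)$ lies in $k+2\Z_{\ge0}$, so $p'$ and $q'$ exist.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $\fm$ lie on a self-dual line. If the line is integral, then $\cP(Z(\fm))\ne0$ if and only if $\cP(L(\fm))\ne0$. If it is half-integral, the same holds when $L(\fm)$ is placed on a half-integral line of the opposite type.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:split}, \eqref{eq:lin-shal} and \ref{P1}, either condition forces $\fm=\fm^*$. The automorphism $s_k\mapsto-s_k$, $x_k\mapsto-x_k$ of $\bH_m$ exchanges $U^+$ and $U^-$. By \S\ref{ss:hecke} it carries $M(Z(\fm))$ to $M(L(\fm^*))$. Now apply \eqref{eq:tor} and Proposition~\ref{prop:rigid}.
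\end{proof}

\begin{example}[Speh representations]
Let $\rho\simeq\rho^*$, and let $\delta_a=L([\frac{1-a}2,\frac{a-1}2]_{(\rho)})$. Let $\mathrm{Sp}(\delta_a,b)$ be the Langlands quotient of $\nu_\rho^{(b-1)/2}\delta_a\times\dots\times\nu_\rho^{(1-b)/2}\delta_a$, and let $t$ be the type of its line. Transferring \ref{P2} and \ref{P3}, we find that $\cP(\mathrm{Sp}(\delta_a,b))\ne0$ exactly when $a$ is even and $t=-$, or $a$ is odd and $t\ne-$.

The statement \ref{P3} itself fails for inner forms. Let $D$ be quaternionic, let $\rho$ be an irreducible representation of $D^\times/F^\times$ of dimension greater than one, and consider Shalika periods with $\eta=1$. The half-integral line has type $+$ by \cite{GT10,NS23}. The integral line has type $-$, since $\rho$ has odd degree. So $\delta_2$ has no $H_{1,1}$-invariant form, whereas $\mathrm{Sp}(\delta_2,2)$ has a nonzero $H_{2,2}$-invariant form.
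\end{example}

\subsection{The length criterion}

We write $M_{\mathbf a}$ for the generalized weight spaces of a module $M$.

\begin{lemma}\label{lem:shuffle}
Let $M$ be coinduced from $M_1\otimes M_2$, where $M_1,M_2$ are simple and have no eigenvalue of the $x_i$ in common. Each weight $\mathbf a$ of $M$ is a shuffle of a weight $\mathbf b$ of $M_1$ and a weight $\mathbf c$ of $M_2$. The reduced product $\Phi_{\mathbf a}$ of the $\phi_k$ that undoes the shuffle is a bijection from $M_{\mathbf a}$ onto $M_{\mathbf{bc}}=M_{1,\mathbf b}\otimes M_{2,\mathbf c}$. The socle of $M$ is simple, and
\[
\Phi_{\mathbf a}\bigl((\soc M)_{\mathbf a}\bigr)=\prod\bigl(1-(x_i-x_j)^2\bigr)M_{\mathbf{bc}},
\]
where the product runs over the pairs $i<j$ of positions in $\mathbf{bc}$ that the shuffle interchanges.
\end{lemma}

\begin{proof}
Only distinct entries are interchanged, so each $h_k$ involved is invertible on the relevant weight space. Hence the $\phi_k$ may replace the $s_k$ in the standard basis of $\hH$ over its parabolic subalgebra. This shows that $\Phi_{\mathbf a}$ is bijective. Every nonzero submodule therefore meets, and so contains, $\bigoplus M_{\mathbf{bc}}=M_1\otimes M_2$. The socle is the submodule generated by this space. Its $\mathbf a$-weight space is the image of $M_{\mathbf{bc}}$ under the reversed product. The formula follows from $\phi_k^2=1-h_k^2$.
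\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $M=M(\sigma\times\sigma^*)$, a module over $\bH_m$ with $m=2l$. By Lemma~\ref{lem:shuffle}, the quotient $\pi$ is unique and $M(\pi)=\soc M$. Apply Proposition~\ref{prop:orbits} to $\sigma\times\sigma^*$. The exponents of $\sigma$ are positive, so for $a<k$ the element $\varpi\in S_{k-a}$ has no eigenvalue $1$ on $Y_a$. Only $a=k$ contributes, and $\dim\cP(\sigma\times\sigma^*)=1$. Thus \eqref{eq:U} with sign $-$ has a nonzero solution $v\in M$, unique up to scalar. We have $\cP(\pi)\ne0$ if and only if $v\in\soc M$.

Let $\mathbf b$ be a weight of $M(\sigma)$, with the entry $\frac12$ in positions $i<j$. Put $\mathsf n'=x_i-\frac12$ and $\mathsf n=x_j-\frac12$ on $M(\sigma)_{\mathbf b}$. The nilpotent operators $\mathsf n+\mathsf n'$ and $\mathsf n\mathsf n'$ come from central elements of $\hH_l$. They vanish because $M(\sigma)$ is simple. So $\mathsf n'=-\mathsf n$ and $\mathsf n^2=0$. We show that both conditions in the theorem are equivalent to
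\begin{equation}\label{eq:exact}
\ker\mathsf n=\im\mathsf n\quad\text{on every }M(\sigma)_{\mathbf b}.
\end{equation}

\smallskip\noindent\emph{The period.}
The relations \eqref{eq:U} imply
\[
\phi_k\phi_{m-k}v=(h_k^2-1)v\quad(k<l),\qquad\phi_lv=-(2x_l+1)v.
\]
Each weight $\mathbf a$ occurring in $v$ satisfies $a_{m+1-k}=-a_k$. It is therefore a symmetric shuffle of some $\mathbf b$ with $\mathbf b^*=(-b_l,\dots,-b_1)$. Undo the shuffle by steps $t_k$, each moving positive entries to the left of negative ones. The relations above give $\Phi_{\mathbf a}v_{\mathbf a}=f_{\mathbf a}v_{\mathbf{bb}^*}$. Here $f_{\mathbf a}$ has a factor $-(2x_k+1)$ when the $k$th entry of $\mathbf b$ crosses its own mirror image. It has a factor $(x_k+x_{k'})^2-1$, for $k<k'$, when the $k$th entry crosses the mirror image of the $k'$th. All these factors are invertible except $(x_i+x_j)^2-1$, which is zero.

In particular $v^0=\sum_{\mathbf b}v_{\mathbf{bb}^*}\in M(\sigma)\otimes M(\sigma^*)$ is nonzero. It satisfies the first relation in \eqref{eq:U}, and the second for $k<l$. Both factors are simple, so $v^0$ is a nondegenerate tensor. Use it to identify $M(\sigma)\otimes M(\sigma^*)$ with $\End_\C M(\sigma)$. Then $v^0$ becomes the identity, and $x_j-x_{m+1-j}-1$ acts on $\End_\C M(\sigma)_{\mathbf b}$ by $Y\mapsto\mathsf nY+Y\mathsf n$.

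Now record the signs of the four entries $\pm\frac12$ of $\mathbf a$.
\begin{itemize}
\item For $({+}{+}{-}{-})$, Lemma~\ref{lem:shuffle} gives $(\soc M)_{\mathbf a}=M_{\mathbf a}$.
\item For $({-}{+}{-}{+})$ and $({-}{-}{+}{+})$, we have $f_{\mathbf a}=0$, so $v_{\mathbf a}=0$.
\item For $({+}{-}{+}{-})$, the factor $f_{\mathbf a}$ is invertible. By Lemma~\ref{lem:shuffle}, $v_{\mathbf a}\in\soc M$ if and only if $1=\mathsf nY+Y\mathsf n$ is solvable on $M(\sigma)_{\mathbf b}$.
\end{itemize}
The last pattern occurs for every $\mathbf b$: take the symmetric shuffle with first half $(b_1,\dots,b_{j-1},-b_l,\dots,-b_j)$. Since $\mathsf n^2=0$, the equation $1=\mathsf nY+Y\mathsf n$ is solvable exactly when $\ker\mathsf n=\im\mathsf n$. So $v\in\soc M$ is equivalent to \eqref{eq:exact}.

\smallskip\noindent\emph{The length.}
The modules $M(\sigma\times\rho_{-1/2})$ and $M(\rho_{-1/2}\times\sigma)$ have the same composition factors. A weight obtained by inserting $-\frac12$ into $\mathbf b$ has multiplicity $d_{\mathbf b}=\dim M(\sigma)_{\mathbf b}$ in each. The new entry lies after, between or before the two entries $\frac12$. By Lemma~\ref{lem:shuffle}, the corresponding multiplicities are $d_{\mathbf b}$, $\operatorname{rk}\mathsf n$, $0$ in the socle of the first module. They are $0$, $\operatorname{rk}\mathsf n$, $d_{\mathbf b}$ in the socle of the second. The two socles are thus distinct composition factors. They exhaust the module if and only if $2\operatorname{rk}\mathsf n=d_{\mathbf b}$ for all $\mathbf b$, which is \eqref{eq:exact}.
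\end{proof}

\end{document}
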